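\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ka}{k^{\mathrm{alg}}}

\begin{document}

\parskip=0.35\baselineskip

\title{Commutators in Special Linear Groups over the $p$-adic Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20G25, 20F12}

\begin{abstract}
Let $p$ be a prime and let $n\geq 2$, with $p\geq 5$ if $n=2$. A. Shalev conjectured that every element of $\SL_n(\Z_p)$ is a commutator. We prove this conjecture. We also prove the corresponding statement for the ring of integers of any non-archimedean local field of odd residue characteristic. The proof uses rank one perturbations of cyclic matrices and, in one case, an analogue of the Coxeter element construction of commutators in compact Lie groups.
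\end{abstract}

\maketitle

\section{Introduction}

We write $[y,x]=yxy^{-1}x^{-1}$. Ore conjectured that every element of a finite nonabelian simple group is a commutator, and the proof was completed in \cite{LOST}. For special linear groups the result goes back to R.C. Thompson:

\begin{thm}[\cite{Th}]\label{thompson}
Let $k$ be a finite field and let $n\geq 2$, with $|k|\geq 4$ if $n=2$. Then every element of $\SL_n(k)$ is a commutator.
\end{thm}

In \cite[Conjecture 1.3]{Sh}, A. Shalev conjectured that this remains true when $\F_p$ is replaced by the ring $\Z_p$ of $p$-adic integers. The closest earlier work is that of N. Avni, T. Gelander, M. Kassabov and A. Shalev \cite{AGKS}. They lifted commutators from the residue field under restrictions on $p$ and on the element, and showed in particular that every element of $\mathrm{PSL}_n(\Z_p)$ is a commutator when $n$ is a proper divisor of $p-1$. For $\SL_2$ see also \cite{GMS} and the recent paper \cite{RS}. The additive problem, for matrices of trace zero, was solved over $\Z$ by T.J. Laffey and R. Reams \cite{LR} and over principal ideal rings by A. Stasinski \cite{St}.

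We prove the conjecture for all $n$ and $p$.

\begin{thm}\label{main}
Let $p$ be a prime and let $n\geq 2$, with $p\geq 5$ if $n=2$. Then every element of $\SL_n(\Z_p)$ is a commutator of two elements of $\SL_n(\Z_p)$.
\end{thm}

The group $\SL_n(\Z/N\Z)$ is a product of quotients of groups $\SL_n(\Z_p)$. So for $n\geq 3$ and any $N$, all its elements are commutators. Theorem \ref{main} is a special case of the next result.

\begin{thm}\label{local}
Let $\cO$ be the ring of integers of a non-archimedean local field, with residue field $k$ of characteristic $p$. Let $n\geq 2$, with $|k|\geq 4$ if $n=2$. Suppose that $p$ is odd, or $n$ is odd, or $\cO=\Z_2$. Then every element of $\SL_n(\cO)$ is a commutator in $\SL_n(\cO)$.
\end{thm}

If the reduction of the element is not scalar, any local ring will do. Rings are commutative, and a bar denotes reduction modulo the maximal ideal.

\begin{thm}\label{nonscalar}
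Let $R$ be a local ring with residue field $k$. Let $n\geq 2$, with $|k|\geq 4$ if $n=2$. If $g\in\SL_n(R)$ and $\bar g$ is not scalar, then $g$ is a commutator in $\SL_n(R)$.
\end{thm}

One case of our proof parallels the argument by which N.-K. Ho and C.-C.M. Liu \cite{HL} deform solutions of a surface group relation in a compact Lie group. Following the idea of Got\^o \cite{Go}, they absorb an error $\exp\xi$ into one commutator by solving the linear equation $w\xi'-\xi'=\xi$. Here $w$ is a Coxeter element, which has no eigenvalue $1$ on the Cartan subalgebra. For $\SL_n$ the eigenvalues of $w$ are $\lambda,\ldots,\lambda^{n-1}$, where $\lambda$ is a primitive $n$-th root of unity. If $g$ is close to this scalar $\lambda$, the $p$-adic form of their equation shows that $g$ is a commutator (Section \ref{coxeter}). For other scalars some of the numbers $\lambda^i-1$ are not units. We then absorb the error by a second linear equation, whose unknown is one row of a matrix.

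In every case we look for a cyclic matrix $x$ such that $gx$ is cyclic with the same characteristic polynomial. Over fields, this approach is related to the factorization theorems of Sourour \cite{So} and Lev \cite{Le}, and its additive version is used in \cite{LR,St}.

A vector $v\in R^n$ is \emph{cyclic} for $h\in M_n(R)$ if $v,hv,\ldots,h^{n-1}v$ is a basis of $R^n$, and $h$ is \emph{cyclic} if it has a cyclic vector. Both properties depend only on the reductions. We write $\chi_h(t)=\det(t-h)$, we write $\adj$ for the adjugate, and $\ka$ denotes an algebraic closure of $k$. Apart from Hensel's lemma, we need the following standard facts. In control theory they are known as the Hautus test \cite{Ha} and pole placement \cite{Wo}.

\begin{fact}\label{cyclic}
Let $R$ be a local ring with residue field $k$, let $h\in M_n(R)$ and $v\in R^n$.

\noindent{\rm (a)} The vector $v$ is cyclic for $h$ if and only if the $n\times(n+1)$ matrix $(\bar v\ \ \bar h-t)$ has rank $n$ for all $t\in\ka$. The matrix $h$ is cyclic if and only if $\bar h-t$ has rank at least $n-1$ for all $t\in\ka$.

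\noindent{\rm (b)} Suppose that $v$ is cyclic for $h$. For every row vector $\eta$, the vector $v$ is cyclic for $h+v\eta$, and
\[
\chi_{h+v\eta}(t)=\chi_h(t)-\eta\,\adj(t-h)\,v .
\]
The map $\eta\mapsto\eta\,\adj(t-h)\,v$ is a bijection onto the polynomials of degree less than $n$. In particular $\chi_{h+v\eta}$ can be any monic polynomial of degree $n$.
\end{fact}

The bijectivity in (b) holds because the coefficient of $t^{n-1-i}$ in $\adj(t-h)v$ is $h^iv$ plus a combination of $v,\ldots,h^{i-1}v$.

We prove Theorem \ref{nonscalar} in Section \ref{generic}. Section \ref{scalar} contains the lifting result for matrices with scalar reduction. Sections \ref{tame}, \ref{wild} and \ref{two} complete the proof of Theorem \ref{local}, according to the order of the scalar. Section \ref{excluded} discusses the cases that we do not cover.

\section{Matrices with nonscalar reduction}\label{generic}

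In this section, $R$ is a local ring with residue field $k$. For a cyclic matrix $x$, let
\[
N(x)=\det\big(R[x]^\times\big)\subset R^\times .
\]
This is the group of norms of units of the algebra $R[x]\cong R[t]/(\chi_x)$. If $\chi_x$ is a product of two monic polynomials with coprime reductions, then the algebra is a product, and $N(x)$ contains the norm group of each factor. In particular $N(x)=R^\times$ if $\chi_x=(t-a)f(t)$ with $f(a)\in R^\times$.

\begin{lem}\label{criterion}
Let $g\in\SL_n(R)$ and $x\in\GL_n(R)$. Suppose that $x$ and $gx$ have cyclic vectors $v$ and $v'$, and that $\chi_x=\chi_{gx}$. Define $y\in\GL_n(R)$ by $yx^iv=(gx)^iv'$ for $0\leq i<n$. Then $g=[y,x]$. If $\det y\in N(x)$, then $g=[y',x]$ for some $y'\in\SL_n(R)$.
\end{lem}

\begin{proof}
In the two given bases, $x$ and $gx$ have the same companion matrix. So $yxy^{-1}=gx$. Take $y'=yz$, where $z\in R[x]^\times$ has determinant $(\det y)^{-1}$.
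\end{proof}

The next lemma holds over every field. It is the reason why $\F_2$ and $\F_3$ need no separate treatment.

\begin{lem}\label{pencil}
Let $\alpha,\beta:V\ra W$ be surjective linear maps of finite dimensional $k$-vector spaces, with $\dim V=\dim W+1$. There is a $k$-linear map $Y:V\ra W$ such that $Y-t\alpha$ and $Y-t\beta$ are surjective over $\ka$ for all $t\in\ka$.
\end{lem}

\begin{proof}
We use induction on $\dim W$. There is nothing to prove if $W=0$.

Suppose first that $\ker\alpha=\ker\beta=ke$. Choose $f\neq 0$ in $W$. The maps $\alpha,\beta$ induce surjections $V/ke\ra W/kf$, and we let $Y'$ be a solution for these. Let $Y$ be a lift of $Y'$ with $Ye=f$. Then $Y-t\alpha$ and $Y-t\beta$ send $e$ to $f$ and induce surjections $V/ke\ra W/kf$. So they are surjective.

Now suppose that $\ker\alpha\cap\ker\beta=0$. Choose $e\neq 0$ in $\ker(\alpha-\beta)$. Then $f=\alpha e=\beta e$ is nonzero. Let $Y':V/ke\ra W/kf$ again be a solution for the induced maps. It is surjective and $\dim V/ke=\dim W$, so it lifts to an isomorphism $V/ke\ra W$. Let $Y$ be the composite $V\ra V/ke\ra W$. It is surjective, which settles $t=0$. For $t\neq 0$, the maps $Y-t\alpha$ and $Y-t\beta$ send $e$ to $-tf$, and we conclude as before.
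\end{proof}

\begin{proof}[Proof of Theorem \ref{nonscalar}]
We first choose $a\in R^\times$ and a monic polynomial $f$ of degree $n-1$ such that
\[
f(a)\in R^\times,\qquad (-1)^{n-1}af(0)=1 .
\]
If $n\geq 3$, take $a=1$ and $f=t^{n-1}+(-1)^n(t-1)$. If $n=2$, take $a$ with $\bar a^2\neq 1$, which is possible since $|k|\geq 4$, and $f=t-a^{-1}$.

Since $\bar g$ is not scalar, we may choose the basis so that $\bar e_1$ is not an eigenvector of $\bar g$. Thus
\[
\bar g=\begin{pmatrix} * & *\\ b& G\end{pmatrix},\qquad 0\neq b\in k^{n-1}.
\]
Let $\alpha:k^{n-1}\ra W=k^{n-1}/kb$ be the quotient map and let $\beta=\alpha G$. The matrix $(b\ \ G)$ has rank $n-1$, so $\beta$ is surjective. Let $b'$ span $\ker\beta$. Take $Y$ as in Lemma \ref{pencil}, and choose $X\in M_{n-1}(k)$ with $\beta X=Y$. Then
\[
\beta(X-t)=Y-t\beta,\qquad \alpha(GX-t)=Y-t\alpha .
\]
By Fact \ref{cyclic}(a), $b'$ is cyclic for $X$ and $b$ is cyclic for $GX$. Adding a matrix $b'\eta$ to $X$ does not change $\beta X$. So by Fact \ref{cyclic}(b) we may assume that $\chi_X=\bar f$.

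The matrix $X$ is conjugate to the companion matrix of $\bar f$, so it has a lift $\tilde X\in M_{n-1}(R)$ with characteristic polynomial $f$. Put $x_0=\mathrm{diag}(a,\tilde X)\in\SL_n(R)$. Then
\[
\bar g\bar x_0=\begin{pmatrix} * & *\\ \bar a b& GX\end{pmatrix}.
\]
Since $b$ is cyclic for $GX$, Fact \ref{cyclic}(a) shows that $e_1$ is cyclic for $gx_0$. As $gx_0$ is invertible, the vector $ge_1=a^{-1}gx_0e_1$ is also cyclic for $gx_0$. By Fact \ref{cyclic}(b) there is a row vector $\eta$ such that, for
\[
x=x_0+e_1\eta,
\]
the matrix $gx=gx_0+(ge_1)\eta$ is cyclic with characteristic polynomial $(t-a)f(t)$.

In particular $\det x=\det gx=1$. The matrix $x$ is block upper triangular with diagonal blocks $a+\eta_1$ and $\tilde X$, so $\eta_1=0$. Hence $\chi_x=(t-a)f(t)=\chi_{gx}$. Since $\tilde X$ is cyclic and $f(a)$ is a unit, $x$ is cyclic and $N(x)=R^\times$. Lemma \ref{criterion} completes the proof.
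\end{proof}

\section{Matrices with scalar reduction}\label{scalar}

From here through Section \ref{two}, $\cO$ and $n$ are as in Theorem \ref{local}. Let $\pi$ be a uniformizer and let $\nu$ be the valuation with $\nu(\pi)=1$. For cyclic $x$, the group $N(x)$ is compact and contains all $n$-th powers of units. If $\bar\chi_x$ has a simple root in $k$, then $N(x)=\cO^\times$, because the root lifts to $\cO$.

The set of commutators in $\SL_n(\cO)$ is compact, and every scalar matrix in $\SL_n(\cO)$ is a limit of nonscalar ones. By Theorem \ref{nonscalar}, it therefore suffices to treat a nonscalar $g$ whose reduction is scalar. Let $j\geq 1$ be the largest integer such that $g$ is scalar modulo $\pi^j$. Then
\[
g=\lambda h,\qquad h=1+\pi^jA,\qquad \lambda\in\cO^\times,\qquad \bar A\ \text{not scalar}.
\]
We may change $\lambda$ within its class modulo $\pi^j$. Since $\det h=\lambda^{-n}$, we have $\lambda^n\equiv 1 \pmod{\pi^j}$. Define
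\[
d=\text{the order of $\lambda$ in }(\cO/\pi^j)^\times,\qquad m=n/d .
\]

Suppose that $x$ is cyclic and invertible, with $\chi_{gx}=\chi_x$. As $gx\equiv\lambda x\pmod{\pi^j}$, we can take $v'=v$ in Lemma \ref{criterion}. We obtain $y$ such that
\begin{equation}\label{dety}
g=[y,x],\qquad \det y\equiv\lambda^{n(n-1)/2}\pmod{\pi^j}.
\end{equation}
If $n$ is odd or $m$ is even, then $d$ divides $n(n-1)/2$, so $\det y\in 1+\pi^j\cO$.

For a monic polynomial $\chi$ of degree $n$, put $\chi^\lambda(t)=\lambda^{-n}\chi(\lambda t)$. This operation multiplies the coefficient of $t^{n-i}$ by $\lambda^{-i}$. Note that $\chi_{gx}=\chi$ if and only if $\chi_{hx}=\chi^\lambda$. We also put
\[
\Psi_x(t)=\pi^{-j}\big(\chi_{hx}(t)-\chi_x(t)\big).
\]
The coefficients of $\Psi_x$ are polynomials over $\cO$ in the entries of $x$.

\begin{prop}\label{lift}
Let $\chi\in\cO[t]$ be monic of degree $n$, with $\chi(0)\in\cO^\times$. Suppose that

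\noindent{\rm (a)} the polynomial $\psi=\pi^{-j}(\chi^\lambda-\chi)$ has coefficients in $\cO$;

\noindent{\rm (b)} $\bar\chi$ has a root $b\in k$, which is simple or satisfies $\bar\psi(b)\neq 0$.

\noindent Then there is a cyclic matrix $x\in\GL_n(\cO)$ with $\chi_x=\chi_{gx}=\chi$.
\end{prop}

Condition (a) is automatic if $\chi$ is a polynomial in $t^d$.

\begin{proof}
We must solve $\chi_x=\chi$ and $\Psi_x=\psi$. The first equation implies that $\Psi_x$ and $\psi$ have the same constant term, since $\det h=\lambda^{-n}$. This holds over $k$ as well as over $\cO$. Both polynomials have degree less than $n$. So we have a system of $2n-1$ polynomial equations in the entries of $x$. By Hensel's lemma, it suffices to find a cyclic solution over $k$ at which the Jacobian has rank $2n-1$. For the rest of the proof we work over $k$, and we omit the bars.

Differentiating the determinant and using $x\adj(t-x)=t\adj(t-x)-\chi_x(t)$, we get
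\begin{equation}\label{psi}
\Psi_x(t)=-\tr\big(Ax\adj(t-x)\big)=\tr(A)\,\chi_x(t)-t\,\tr\big(A\adj(t-x)\big).
\end{equation}
Choose the basis so that $e_1$ is not an eigenvector of $A$. Then the lower left block $A_{21}\in k^{n-1}$ of $A$ is nonzero. Choose $X\in M_{n-1}(k)$ with characteristic polynomial $\chi(t)/(t-b)$ and with cyclic vector $A_{21}$. For a row vector $\eta$, let
\[
x=\begin{pmatrix} b&\eta\\ 0&X\end{pmatrix},\qquad\text{so that}\qquad
\adj(t-x)=\begin{pmatrix}\chi_X(t)&\eta\,\adj(t-X)\\ 0&(t-b)\adj(t-X)\end{pmatrix}.
\]
Then $\chi_x=\chi$, and (\ref{psi}) gives
\begin{equation}\label{linear}
\Psi_x(t)=\Psi_0(t)-t\,\eta\,\adj(t-X)A_{21},
\end{equation}
where $\Psi_0$ does not depend on $\eta$. By Fact \ref{cyclic}(b), the last term of (\ref{linear}) runs through all polynomials of degree less than $n$ with zero constant term. Hence we can choose $\eta$ with $\Psi_x=\psi$.

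We check that this $x$ is cyclic. As $X$ is cyclic, $x-t$ has rank at least $n-1$ for all $t\neq b$ in $\ka$. The same holds for $t=b$ if $b$ is a simple root. Otherwise $\Psi_x(b)=\psi(b)\neq 0$, and (\ref{psi}) shows that $\adj(b-x)\neq 0$. So $x-b$ has rank $n-1$ in this case too.

Since $x$ is cyclic, the differential of $x\mapsto\chi_x$ has rank $n$ at $x$, by Fact \ref{cyclic}(b). The variations of $\eta$ lie in its kernel. By (\ref{linear}), they vary the $n-1$ nonconstant coefficients of $\Psi_x$ independently. So the Jacobian has rank $2n-1$.
\end{proof}

\begin{rem}
Hensel's lemma cannot be applied to the commutator map itself when $\bar\lambda$ has order $d_0<n$. Indeed, if $[y,x]=\bar\lambda$ over $\ka$, then the irreducible constituents of the pair $(x,y)$ have dimension $d_0$, and they are determined by the eigenvalues of the central elements $x^{d_0}$ and $y^{d_0}$. Either the pair is decomposable, or it has several constituents, all isomorphic. In both cases it commutes with a nonscalar matrix, so the differential of the commutator map is not surjective. The division by $\pi^j$ in the definition of $\Psi_x$ avoids this degeneracy.
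\end{rem}

\section{Scalars of order prime to $p$}\label{tame}

In this section, $p$ does not divide $d$. Since $1+\pi\cO$ is a pro-$p$ group, $d$ is also the order of $\bar\lambda$. If $p=2$, our hypotheses imply that $n$ is odd, or that $d=1$ and $n\geq 3$. So the case $m=2$ occurs only for odd $p$.

\subsection{The case $m=1$}\label{coxeter}

Here $1-\lambda^i$ is a unit for $1\leq i\leq n-1$, and we can use the Coxeter element argument directly. For $s\in\cO^{n-1}$, let $x(s)\in\SL_n(\cO)$ be the companion matrix of
\[
t^n+s_1t^{n-1}+\cdots+s_{n-1}t+(-1)^n .
\]
Let $\tau_i(s)$ be the coefficient of $t^{n-i}$ in $\Psi_{x(s)}$. The coefficient of $t^{n-i}$ in $\chi_{gx(s)}$ is $\lambda^i(s_i+\pi^j\tau_i(s))$. Hence $x(s)$ and $gx(s)$ have the same characteristic polynomial if and only if
\[
(1-\lambda^i)\,s_i=\lambda^i\pi^j\tau_i(s),\qquad 1\leq i\leq n-1 .
\]
On the left is the operator $1-w$, for a Coxeter element $w$, in diagonal form modulo $\pi^j$. After inverting it, we are looking for a fixed point of a contraction of $\cO^{n-1}$. So there is a solution $s\in\pi^j\cO^{n-1}$. Put $x=x(s)$.

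The polynomial $\bar\chi_x=t^n+(-1)^n$ is separable. Norms of finite fields are surjective, so $N(x)$ maps onto $k^\times$. It also contains $1+\pi\cO$, which consists of $n$-th powers. Thus $N(x)=\cO^\times$, and $g$ is a commutator by Lemma \ref{criterion}.

\subsection{The case $m=2$}

If $d=1$, then $n=2$. Choose $b\in\cO^\times$ with $\bar b^2\neq 1$, and apply Proposition \ref{lift} to $\chi=(t-b)(t-b^{-1})$. The resulting $x$ has $\det x=1$ and $N(x)=\cO^\times$, so Lemma \ref{criterion} applies.

If $d>1$, take
\[
\chi=(t^d-1)^2+\pi^jt^{n-1}.
\]
Condition (a) holds, $\bar\chi(1)=0$, and
\[
\psi(1)=\pi^{-j}(1-\lambda^{-d})^2+(\lambda^{-1}-1)
\]
is a unit. Proposition \ref{lift} gives a cyclic $x\in\SL_n(\cO)$ with $\chi_{gx}=\chi_x$. The element $y$ of (\ref{dety}) has $\det y\in 1+\pi^j\cO$. As $p\nmid n$, this determinant is an $n$-th power, and Lemma \ref{criterion} applies.

\subsection{The case $m\geq 3$}

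Take
\begin{equation}\label{standard}
\chi=(t^d-1)F(t^d),\qquad F(s)=s^{m-1}+(-1)^n(s-1).
\end{equation}
Then $\chi(0)=(-1)^n$ and $F(1)=1$, so $1$ is a simple root of $\bar\chi$. Proposition \ref{lift} gives a cyclic $x\in\SL_n(\cO)$ with $\chi_{gx}=\chi_x$ and $N(x)=\cO^\times$. Again Lemma \ref{criterion} applies.

\section{Scalars of order divisible by an odd prime $p$}\label{wild}

In this section, $p$ is odd and divides $d$. Write $d=d'q$, where $q\geq 3$ is a power of $p$ and $p\nmid d'$. Put $n'=qm=n/d'$ and $\mu=\lambda^{d'}$. The element $\mu$ has order $q$ modulo $\pi^j$, so $1\leq\nu(\mu-1)\leq j-1$. Choose $c\in\cO$ with
\[
\nu(c)=j-\nu(\mu-1),\qquad\text{so that}\qquad 1\leq\nu(c)\leq j-1,
\]
and define
\[
H(s)=(s^q-1)^m+cs^{n'-1},\qquad \chi(t)=H(t^{d'}).
\]
Condition (a) of Proposition \ref{lift} holds, because $\nu(c(\mu^{-1}-1))=j$. We have $\bar\chi(1)=0$ and
\[
\pi^j\psi(1)=(1-\mu^{-q})^m+c(\mu^{-1}-1).
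\]
As $p$ is odd, the right side has valuation exactly $j$ for at least one of $c$ and $-c$. We make this choice. Then Proposition \ref{lift} gives a cyclic $x$ with $\chi_x=\chi_{gx}=\chi$. Its determinant is $(-1)^{n+m}$.

We claim that
\begin{equation}\label{norms}
1+\pi^j\cO\subset N(x).
\end{equation}
The matrix $z=x^{d'}$ has characteristic polynomial $H^{d'}$. For $u\in\pi\cO$, both $1-uz$ and $z-u$ are units of $\cO[x]$. Since $n'\equiv m\pmod 2$, we find that
\[
\frac{\det(1-uz)}{\det(z-u)}=\varphi(u)^{d'},\qquad
\varphi(u)=\frac{(1-u^q)^m+cu}{(1-u^q)^m+(-1)^mcu^{n'-1}} .
\]
As $n'\geq 3$, we can write $\varphi(u)=1+c\,(u+u^2\theta(u))$ with $\theta\in\cO[[u]]$. So $\varphi$ maps $\pi\cO$ onto the group $1+c\pi\cO$. This group contains $1+\pi^j\cO$, and the $d'$-th power map is a bijection on it. This proves (\ref{norms}).

If $n$ is odd or $m$ is even, then $\det x=1$, and the element $y$ of (\ref{dety}) has $\det y\in 1+\pi^j\cO$. So $g$ is a commutator by (\ref{norms}) and Lemma \ref{criterion}.

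There remains the case where $n$ is even and $m$ is odd. Here $\det x=-1$, so $-1\in N(x)$. The square of $\lambda^{n(n-1)/2}$ is $1$ modulo $\pi^j$, and hence $\det y\equiv\pm 1\pmod{\pi^j}$ in (\ref{dety}). By (\ref{norms}) and Lemma \ref{criterion}, we may assume that
\[
g=[y,x],\qquad \det y=1,\qquad \det x=-1 .
\]
It suffices to find $z'\in\cO[y^{-1}]^\times$ with $\det z'=-1$, for then $g=[y,xz']$.

We have $xy^{-1}x^{-1}=y^{-1}g\equiv\lambda y^{-1}\pmod{\pi^j}$. So the coefficient $c_i$ of $t^{n-i}$ in $\chi_{y^{-1}}$ satisfies $(\lambda^i-1)c_i\equiv 0\pmod{\pi^j}$, and $\bar c_i=0$ unless $d\mid i$. Thus $\bar\chi_{y^{-1}}=E(t^d)$, where $E\in k[s]$ has odd degree $m$ and $E(0)\neq 0$. Some root of $E$ in $\ka$ has odd multiplicity $r$, and it gives roots of $E(t^d)$ of odd multiplicity $rq$. So $\bar\chi_{y^{-1}}$ has an irreducible factor $f$ of odd multiplicity.

Choose $P\in\cO[t]$ such that $\bar P$ has norm $-1$ in the finite field $k[t]/(f)$, and is $1$ modulo every other irreducible factor of $\bar\chi_{y^{-1}}$. Then $u=\det P(y^{-1})\equiv-1\pmod\pi$. The group $\det(\cO[y^{-1}]^\times)$ is compact, so it contains $\lim_i u^{p^i}=-1$. This gives $z'$.

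\section{Scalars of even order over $\Z_2$}\label{two}

In this section, $p=2$ divides $d$. Then $n$ is even, so $\cO=\Z_2$ and $n\geq 4$. We take $\pi=2$. We have $j\geq 2$ and $d=2^e$ with $e\geq 1$. Recall that a closed subgroup of $\Z_2^\times$ which contains an element $u$ with $\nu(u-1)=r\geq 2$ contains $1+2^r\Z_2$.

We first show that
\begin{equation}\label{exact}
\nu(\lambda^d-1)=j\qquad\text{unless }\lambda\equiv-1\pmod{2^j}.
\end{equation}
Let $\mu=\lambda^{d/2}$. Then $\mu\not\equiv 1\pmod{2^j}$. Also $\mu\not\equiv-1\pmod{2^j}$: for $d=2$ this is the hypothesis, and for $d\geq 4$ the element $\mu$ is a square. Thus $\nu(\mu-1)$ and $\nu(\mu+1)$ are at most $j-1$, and one of them equals $1$. This proves (\ref{exact}).

In each of the following cases we apply Proposition \ref{lift}, with $b=1$, to a polynomial $\chi$ with $\chi(0)=1$. This gives a cyclic $x\in\SL_n(\Z_2)$ with $\chi_x=\chi_{gx}=\chi$. By Lemma \ref{criterion}, it is then enough to show that $\det y\in N(x)$ for the element $y$ of (\ref{dety}).

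\subsection{The case $m=1$}

Here $n=d=2^e$ with $e\geq 2$. Take $\chi=t^n+1$. Then $\psi=2^{-j}(\lambda^{-n}-1)$ is a unit by (\ref{exact}), so Proposition \ref{lift} applies.

As $e\geq 2$, we have $\lambda^{n/2}\in 1+2^{e+1}\Z_2$, and therefore $j=\nu(\lambda^n-1)\geq e+2$. By (\ref{dety}), $\det y\in 1+2^{e+1}\Z_2$. On the other hand $x^{n/2}$ has characteristic polynomial $(t^2+1)^{n/2}$, so
\[
\det(1+2x^{n/2})=5^{n/2}\in N(x).
\]
Since $\nu(5^{n/2}-1)=e+1$, the group $N(x)$ contains $1+2^{e+1}\Z_2$.

\subsection{The case $m=2$}

Here $n=2^{e+1}$. Take
\[
\chi=t^n+ct^{n-1}+1,\qquad c=2^{\,j-\nu(\lambda-1)} .
\]
Since $1\leq\nu(\lambda-1)\leq j-1$, we have $2\leq\nu(2c)\leq j$. Condition (a) holds, $\bar\chi(1)=0$, and
\[
2^j\psi(1)=c(\lambda^{-1}-1)+(\lambda^{-n}-1).
\]
The first term has valuation $j$. The second has valuation at least $j+1$, because $n=2d$. So Proposition \ref{lift} applies.

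As $m$ is even, $\det y\in 1+2^j\Z_2$. If $j\geq e+3$, then $N(x)$ contains this group, since it contains $5^n$ and $\nu(5^n-1)=e+3$. If $j\leq e+2$, then $j<n$, and the element
\[
u=\det(1+2x)=1-2c+2^n\in N(x)
\]
satisfies $2\leq\nu(u-1)=\nu(2c)\leq j$. So again $1+2^j\Z_2\subset N(x)$.

\subsection{The case $m\geq 3$}

Suppose first that $\lambda\not\equiv-1\pmod{2^j}$. Take $\chi$ as in (\ref{standard}). Then
\[
\psi(1)=2^{-j}\lambda^{-n}(\lambda^d-1)F(\lambda^d)
\]
is a unit by (\ref{exact}), so Proposition \ref{lift} applies. The factors $t^d-1$ and $F(t^d)$ have coprime reductions. For odd $r>0$, the norm of $1+t+\cdots+t^{r-1}$ in $\Z_2[t]/(t^d-1)$ is
\[
r\prod_{\zeta^d=1,\ \zeta\neq 1}\frac{\zeta^r-1}{\zeta-1}=r .
\]
These integers are dense in $\Z_2^\times$, so $N(x)=\Z_2^\times$.

Finally suppose that $\lambda\equiv-1\pmod{2^j}$. We may assume that $\lambda=-1$. Then $d=2$ and $n\geq 6$. Take
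\[
\chi=\chi_1\chi_2,\qquad \chi_1=t^2+2^{j-1}t-1,\qquad \chi_2=t^{n-2}+t^{n-4}-1 .
\]
We have $\bar\chi(1)=0$ and $\psi=-t\chi_2(t)$, so $\psi(1)=-1$ and Proposition \ref{lift} applies. The reductions of $\chi_1$ and $\chi_2$ are coprime. The norm of $t$ in $\Z_2[t]/(\chi_1)$ is $-1$. The norm of $1+2t$ in $\Z_2[t]/(\chi_2)$ is $5-2^{n-2}$, which is $5$ modulo $8$. These two elements topologically generate $\Z_2^\times$, so $N(x)=\Z_2^\times$.

Sections \ref{tame}, \ref{wild} and \ref{two} cover all values of $d$ and $m$. This completes the proof of Theorem \ref{local}, and hence of Theorem \ref{main}.

\section{The excluded cases}\label{excluded}

The groups $\SL_2(\F_2)$ and $\SL_2(\F_3)$ have abelian quotients of order $2$ and $3$. So $\SL_2(\Z_2)$ and $\SL_2(\Z_3)$ are not perfect, and the restriction on $p$ in Theorem \ref{main} is necessary.

Theorem \ref{local} omits the case where $n$ is even, $p=2$ and $\cO\neq\Z_2$. Theorem \ref{nonscalar} and Proposition \ref{lift} remain valid there. However, the norm computations of Section \ref{two} are special to $\Z_2$, and we have not decided whether every element with scalar reduction is a commutator.

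Shalev also asks in \cite{Sh} whether every element of $\SL_n(\Z)$, $n\geq 3$, is a commutator. By Theorem \ref{main}, every element of $\SL_n(\widehat{\Z})=\prod_p\SL_n(\Z_p)$ is a commutator, so there is no congruence obstruction. Our argument does not answer the question over $\Z$, since it relies on testing cyclicity at a single maximal ideal.

\end{document}
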